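\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\calC}{\mathcal C}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Exact blowup for the Hou--Li model via a Lane--Emden equation]
{Exact blowup for the weak-advection Hou--Li model\\ via a Lane--Emden equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
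We give a short proof of the theorems of Hou, Qin, and Wang on exact
self-similar blowup for the weak-advection Hou--Li model, on the circle for
$2/3<a<1$ and on the line with a Neumann condition for $0<a\leq1$.
A change of variable turns the profile system into the radial Lane--Emden
equation $\Delta y=y^{1-4/a}$ in a real dimension between one and two. Every
profile is given by explicit formulas in its regular solution $y$.
Existence, monotonicity, support, H\"older regularity, and uniqueness then
follow in both geometries from elementary properties of $y$. The critical value
$a=2/3$ is the threshold for the convergence of $\int_0^\infty y^{-2}\dd r$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the system
\begin{equation}\label{eq:model}
\begin{aligned}
\theta_t+au\theta_x&=2u_x\theta,\\
\omega_t+au\omega_x&=\theta_x,\\
-u_{xx}&=2\omega,\qquad u(0,t)=0,
\end{aligned}
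\end{equation}
known as the inviscid weak-advection Hou--Li model. The parameter $a\in(0,1]$
weights the transport terms. For $a=1$, the system describes axisymmetric Euler
flows whose swirl, angular vorticity, and angular stream function are linear in
the distance to the axis. Here $x$ is the axial coordinate, $u$ is the axial
velocity, and $\theta$ is the square of the angular speed.

Whether an inviscid flow becomes singular depends on how much of the vortex
stretching is offset by transport. This balance is central to the blowup
results of Elgindi \cite{Elg} and of Chen and Hou \cite{CH} for the Euler
equations. In one dimension it has been studied through the
Constantin--Lax--Majda equation \cite{CLM} and its generalization by Okamoto,
Sakajo, and Wunsch \cite{OSW}, for which Huang, Qin, Wang, and Wei \cite{HQWW}
obtained self-similar profiles by a fixed-point method.

Hou and Li \cite{HL} derived \eqref{eq:model} with $a=1$ and showed that smooth
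periodic solutions remain smooth. Hou and Y.~Wang \cite{HW} introduced the
parameter $a$ and gave a computer-assisted proof of periodic blowup for $a$
slightly less than $1$. Hou, Qin, and X.~Wang \cite{HQW} then constructed exact
self-similar solutions for all $2/3<a<1$ on the circle and all $0<a\leq1$ on
the line. In each geometry they apply Schauder's theorem near the origin, on a
specially designed set of monotone Lipschitz functions. They continue the local
solution by a case analysis of a singular ODE system, and prove smoothness and
uniqueness by further arguments. We recover their results from a single scalar
ODE which is globally solvable from the outset.

The solutions in question have the form
\begin{equation}\label{eq:ansatz}
\omega=(T-t)^{c_\omega}\Omega(X),\quad
u=(T-t)^{c_l-1}U(X),\quad
\theta=(T-t)^{c_\theta}\Theta(X),\quad
X=\frac{x}{(T-t)^{c_l}},
\end{equation}
with $c_\theta=2(c_l+c_\omega)=-2$. Primes will denote derivatives in $X$. In
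terms of the transport velocity $W:=c_lX+aU$, the profile system is
\begin{equation}\label{eq:profile}
W\Theta'=(c_\theta+2U')\Theta,\qquad
W\Omega'=c_\omega\Omega+\Theta',\qquad
-U''=2\Omega,\quad U(0)=0.
\end{equation}
For $\lambda,\mu>0$, it is preserved by the scaling
\begin{equation}\label{eq:scaling}
\begin{aligned}
(\Omega,U,\Theta)&\mapsto
\bigl(\lambda\mu\,\Omega(\mu X),\ \lambda\mu^{-1}U(\mu X),\
\lambda^2\Theta(\mu X)\bigr),\\
(c_l,c_\omega,c_\theta)&\mapsto\lambda(c_l,c_\omega,c_\theta).
\end{aligned}
\end{equation}
We work in the symmetric nondegenerate class of \cite{HQW}, with the regularity
made explicit.

\begin{assumption}\label{ass}
A \emph{profile} is a triple $(\Omega,U,\Theta)$ on $\R$ with $\Omega=-U''/2$,
together with constants satisfying $c_\theta=2(c_l+c_\omega)<0$, such that:
\begin{itemize}
\item $U$ and $\Omega$ are odd, and $\Theta$ is the square of an odd function;
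\item $U\in C^2(\R)$ and $\Theta\in C^1(\R)$, and the triple is smooth and
solves \eqref{eq:profile} outside a locally finite set not containing $0$;
\item $U'(0)>0$, $\Omega'(0)>0$, and $\Theta''(0)>0$.
\end{itemize}
\end{assumption}

For $\alpha>0$ we abbreviate
$\calC^\alpha:=C^{\lceil\alpha\rceil-1,\,\alpha-\lceil\alpha\rceil+1}(\R)$, so
that $\calC^1=C^{0,1}$, $\calC^2=C^{1,1}$, and so on. The two main results
are as follows.

\begin{theorem}[Periodic profiles and blowup]\label{thm:periodic}
For $2/3<a<1$, there is a $2\pi$-periodic profile with
$(c_l,c_\omega,c_\theta)=(0,-1,-2)$ such that the following hold.
\begin{enumerate}
\item On $(0,\pi)$, the functions $U/X$ and $\Theta/X^2$ are positive and
strictly decreasing.
\item The profile is smooth away from the odd multiples of $\pi$, and
$\Omega\in\calC^\beta$, $U\in\calC^{\beta+2}$, $\Theta\in\calC^\gamma$, where
\begin{equation}\label{eq:exp-per}
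\beta=\frac{1-a}{3a-2},\qquad \gamma=\frac2a+\frac{2(1-a)}{3a-2}.
\end{equation}
\item Every periodic profile with $U\geq0$ on its positive half-period is
obtained from this one by \eqref{eq:scaling}.
\item For each $T>0$, formula \eqref{eq:ansatz} gives a periodic solution of
\eqref{eq:model} on $[0,T)$ that blows up at time $T$, neither focusing nor
expanding.
\end{enumerate}
\end{theorem}

\begin{theorem}[Whole-space profiles and blowup]\label{thm:line}
For $0<a\leq1$, there is a profile with
$(c_l,c_\omega,c_\theta)=(2/a-3,\,2-2/a,\,-2)$ and $U'(\pm\infty)=0$ such that
the following hold.
\begin{enumerate}
\item If $a\leq2/3$, the profile is smooth on $\R$ and
$\supp\Omega=\supp\Theta=\R$.
\item If $a>2/3$, then $\supp\Omega\cup\supp\Theta=[-L,L]$ for some
$L\in(0,\infty)$, and $U/X$ and $\Theta/X^2$ are nonincreasing on
$(0,\infty)$. The profile is smooth away from $\pm L$. For $a<1$ we have
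$\Omega\in\calC^\beta$, $U\in\calC^{\beta+2}$, $\Theta\in\calC^\gamma$, where
\begin{equation}\label{eq:exp-line}
\beta=\frac{2(1-a)}{3a-2},\qquad \gamma=\frac{2a}{3a-2}.
\end{equation}
For $a=1$ we have $\Omega\in C^{0,1}$, $U\in C^{2,1}$, $\Theta\in C^{1,1}$.
\item Every profile with $U'(\pm\infty)=0$ is obtained from this one by
\eqref{eq:scaling}, provided, when $a>2/3$, that its $U/X$ and $\Theta/X^2$ are
nonincreasing on $(0,\infty)$.
\item For each $T>0$, formula \eqref{eq:ansatz} gives a solution of
\eqref{eq:model} on $\R\times[0,T)$ with $u_x(\pm\infty,t)=0$ that blows up at
time $T$. It focuses if $a<2/3$, keeps a fixed scale if $a=2/3$, and expands if
$a>2/3$.
\end{enumerate}
\end{theorem}

These statements contain Theorems 1.2 and 1.3 of \cite{HQW}. The whole-space
regularity is stated there with the exponents \eqref{eq:exp-per}. The exponents
\eqref{eq:exp-line} agree with the endpoint asymptotics in
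\cite[Section 3.4]{HQW}, and they are larger, by $\frac{1-a}{3a-2}$ and
$\frac{4(1-a)^2}{a(3a-2)}$ respectively.

The proof shows that, up to scaling, each profile is given on $(-L,L)$ by
\begin{equation}\label{eq:param}
X=\int_0^r\frac{\mathrm ds}{y(s)^2},\qquad
W=\frac{r}{y^2},\qquad
\Theta=\frac{r^2}{a\,y^{4/a}},\qquad
L=\int_0^\infty\frac{\mathrm ds}{y(s)^2},
\end{equation}
where $y=y(r)$ solves
\begin{equation}\label{eq:LE}
y_{rr}+\frac{1-\nu}{r}\,y_r=y^{-q},\qquad y(0)=1,\quad y_r(0)=0,
\qquad q:=\frac4a-1.
\end{equation}
This is the radial Lane--Emden equation with a negative exponent in dimension
$2-\nu$. The geometry only selects the constants, as shown in
Table~\ref{tab}. Since $y^{-q}$ is Lipschitz on $[1,\infty)$, Picard iteration
solves \eqref{eq:LE} for all $r$. The solution grows like $r^\nu$, so $L$ is
finite exactly when $\nu>1/2$.

\begin{table}[ht]
\centering
\caption{The exponent $\nu$ and the resulting regimes.}\label{tab}
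\begin{tabular}{ccccc}
\toprule
Domain & $a$ & $\nu$ & $L$ & Length scale\\
\midrule
$\mathbb S^1$ & $2/3<a<1$ & $2-1/a>1/2$ & finite & fixed\\
$\R$ & $0<a<2/3$ & $a/(2-a)<1/2$ & infinite & focusing\\
$\R$ & $a=2/3$ & $a/(2-a)=1/2$ & infinite & fixed\\
$\R$ & $2/3<a\leq1$ & $a/(2-a)>1/2$ & finite & expanding\\
\bottomrule
\end{tabular}
\end{table}

The substitution adapts a known Lagrangian device. The variable $r$ linearizes
the flow of $W$, and along a trajectory $y$ is, up to an exponential factor,
the Jacobian of that flow to the power $-1/2$. Sarria and Saxton \cite{SS} used
a power of the Jacobian to solve the generalized Proudman--Johnson equation.
In the same way, Sarria \cite{Sar} reduced the generalized Hunter--Saxton
system, which includes \eqref{eq:model} for $a=1$, to an Ermakov--Pinney
equation. The correspondence between Lane--Emden equations and planar
autonomous systems is classical; see \cite[Chapter IV]{Cha}. The first integral
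\eqref{eq:integral}, the relation \eqref{eq:origin}, and the explicit profile
for $a=1$ appear in \cite{HQW}. Everything we need is proved below.

Section~\ref{sec:reduction} contains the reduction and all the analysis common
to the two geometries. Sections~\ref{sec:periodic} and~\ref{sec:line} specialize
it to the circle and the line, and prove parts (1)--(3) of the theorems.
Section~\ref{sec:blowup} returns to the evolution equation and proves part (4).

\section{Self-Similar Profiles from the Lane--Emden Equation}\label{sec:reduction}

Throughout this section $0<a\leq1$, and no boundary condition is imposed. The
slope $\sigma:=U'(0)>0$ is a parameter, to be chosen later. Constants implicit
in $\lesssim$ and $\asymp$ may depend on $a$, $\sigma$, and the order of
differentiation.

\subsection{Normalization and change of variable}
Consider any profile. Since $\Theta(0)=\Theta'(0)=0<\Theta''(0)$, the terms of
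order $X^2$ in the first equation of \eqref{eq:profile} give
\begin{equation}\label{eq:origin}
2W'(0)=c_\theta+2\sigma.
\end{equation}
The second equation can be written as
$(W\Omega)'=\Theta'-\frac14(c_\theta+2aU')U''$. It is therefore equivalent to
\begin{equation}\label{eq:integral}
4(\Theta-W\Omega)=(U'-\sigma)(aU'+a\sigma+c_\theta).
\end{equation}
By continuity, \eqref{eq:integral} and the first equation of \eqref{eq:profile}
hold on all of $\R$.

We call the profile \emph{normalized} if $W'(0)=1$ and $\Theta''(0)=2/a$. Any
profile with $W'(0)>0$ can be normalized by \eqref{eq:scaling}. By
\eqref{eq:origin}, its constants are then
\begin{equation}\label{eq:constants}
c_l=1-a\sigma,\qquad c_\omega=(a-1)\sigma,\qquad c_\theta=2-2\sigma.
\end{equation}
Put
\[
\nu:=1-(1-a)\sigma,\qquad Z:=\frac a2(\sigma-U'),\qquad\text{so that}\quad
Z'=a\Omega .
\]
Using $c_\theta+2a\sigma=2\nu$ in \eqref{eq:integral}, we see that the profile
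system becomes
\begin{equation}\label{eq:reduced}
W'=1-2Z,\qquad
W\Theta'=\Bigl(2-\frac4aZ\Bigr)\Theta,\qquad
WZ'=Z(\nu-Z)+a\Theta.
\end{equation}
Conversely, a smooth solution of \eqref{eq:reduced} with $W(0)=Z(0)=0$ gives a
solution of \eqref{eq:profile} with the constants \eqref{eq:constants} and
$U'(0)=\sigma$, through $U=(W-c_lX)/a$ and $\Omega=Z'/a$.

Now let $y$ be any positive $C^2$ function of $r$. Define $X,W,\Theta$ by
\eqref{eq:param}, and set $Z=ry_r/y$. Then $W\partial_X=r\partial_r$, and
logarithmic differentiation shows that the first two equations of
\eqref{eq:reduced} hold identically. Since $rZ_r=Z-Z^2+r^2y_{rr}/y$ and
$a\Theta=r^2y^{-q-1}$, we also have
\begin{equation}\label{eq:key}
WZ'-Z(\nu-Z)-a\Theta
=\frac{r^2}{y}\Bigl(y_{rr}+\frac{1-\nu}{r}\,y_r-y^{-q}\Bigr).
\end{equation}
Thus the third equation is exactly the Lane--Emden equation.

\subsection{Construction of the solution}
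For the rest of this section we assume that
\begin{equation}\label{eq:admissible}
q\nu>2.
\end{equation}
In particular $0<\nu\leq1$. We will check \eqref{eq:admissible} in each
geometry.

\begin{lemma}\label{lem:LE}
Problem \eqref{eq:LE} has a smooth even solution $y\geq1$ on $\R$, with $y_r>0$
for $r>0$. Every positive $C^2$ solution on an interval $[0,R)$ coincides with
it. Moreover, $r^{-\nu}y$ has a finite positive limit as $r\to\infty$, and
$ry_r-\nu y$ is bounded.
\end{lemma}

\begin{proof}
For $r>0$, the equation can be written in either of the forms
\begin{equation}\label{eq:forms}
(r^{1-\nu}y_r)_r=r^{1-\nu}y^{-q},\qquad (ry_r-\nu y)_r=ry^{-q}.
\end{equation}
By the first form, \eqref{eq:LE} is equivalent to
\begin{equation}\label{eq:volterra}
y(r)=1+\int_0^r s\int_0^1t^{1-\nu}y(ts)^{-q}\dd t\dd s.
\end{equation}
Hence every positive solution has $y\geq1$, and $y_r>0$ for $r>0$. For any $R$,
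the right side of \eqref{eq:volterra} preserves the set of even continuous
functions $y\geq1$ on $[-R,R]$. It is a contraction there in the norm
$\sup e^{-qr^2}|y(r)|$, because $y\mapsto y^{-q}$ is $q$-Lipschitz on
$[1,\infty)$ and $\int_0^rqse^{qs^2}\dd s\leq\frac12e^{qr^2}$. This gives
global existence and uniqueness. If $y\in C^k$, then the right side of
\eqref{eq:volterra} is in $C^{k+1}$, so $y$ is smooth.

By \eqref{eq:forms}, the function $r^{1-\nu}y_r$ is positive and increasing for
$r>0$. Hence $y\gtrsim r^\nu$ for $r\geq1$. Both right sides in
\eqref{eq:forms} are then $O(r^{1-q\nu})$, which is integrable at infinity by
\eqref{eq:admissible}. Therefore $ry_r-\nu y$ is bounded, and $r^{1-\nu}y_r$
tends to some $M\in(0,\infty)$. It follows that $r^{-\nu}y\to M/\nu$.
\end{proof}

From now on $y$ denotes this solution. The map $r\mapsto X$ in \eqref{eq:param}
is an odd diffeomorphism of $\R$ onto $(-L,L)$. By \eqref{eq:key}, we obtain a
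smooth solution of \eqref{eq:profile} on $(-L,L)$ with the constants
\eqref{eq:constants}. We call it the \emph{basic solution} with slope $\sigma$.

\begin{proposition}\label{prop:basic}
The basic solution is normalized, and it has the symmetry and the signs at the
origin required in Assumption~\ref{ass}. In addition:
\begin{enumerate}
\item $L<\infty$ if and only if $\nu>1/2$. As $X\to L$, we have $Z\to\nu$ and
$\Theta\to0$, and also $W\to0$ if $\nu>1/2$.
\item On $(0,L)$, the functions $W,Z,\Theta$ are positive, and $\Omega>0$
wherever $Z\leq\nu$.
\item If $\nu\geq1/2$, then $U/X$ and $\Theta/X^2$ are strictly decreasing on
$(0,L)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $y$ is even, $W$ is odd and $\Theta$ is the square of the odd function
$a^{-1/2}ry^{-2/a}$. As $r\to0$ we have $X\sim W\sim r$ and $\Theta\sim r^2/a$.
Also $Z\sim r^2/(2-\nu)$ by \eqref{eq:volterra}. This gives the normalization
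and $\Omega'(0)=Z''(0)/a>0$.

For $r\geq1$, Lemma~\ref{lem:LE} and \eqref{eq:admissible} give
\begin{equation}\label{eq:asymptotics}
y\asymp r^\nu,\qquad W\asymp r^{1-2\nu},\qquad
|Z-\nu|=\frac{|ry_r-\nu y|}{y}\lesssim r^{-\nu},\qquad
\Theta\asymp r^{2-(q+1)\nu}\leq r^{-\nu}.
\end{equation}
This proves (1). Part (2) follows from $y_r>0$ and the third equation of
\eqref{eq:reduced}.

Let $\nu\geq1/2$. At any point of $(0,L)$ where $W'\geq0$, we have
$Z\leq1/2\leq\nu$, and so $W''=-2a\Omega<0$ by (2). In particular $W'$ can
vanish only by crossing zero downward. As $W'(0)=1$, there is $X_0\in(0,L]$
such that $W$ is strictly concave on $(0,X_0)$ and decreasing on $(X_0,L)$.
Since $W(0)=0$ and $W>0$, the ratio $W/X$ is strictly decreasing on both
intervals. Now (3) follows from
\[
a\,\frac UX=\frac WX-c_l,\qquad
a\,\frac{\Theta}{X^2}=\Bigl(\frac WX\Bigr)^2y^{4-4/a},
\]
because $y$ is increasing and $4-4/a\leq0$.
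\end{proof}

\subsection{Regularity at the endpoints}
When $L$ is finite, the bounds \eqref{eq:asymptotics} carry over to all
derivatives, because the right sides in \eqref{eq:reduced} are polynomials.

\begin{proposition}\label{prop:regularity}
Let $1/2<\nu<1$, and extend the functions $\Omega$ and $\Theta$ of the basic
solution by zero outside $(-L,L)$. Then $\Omega$ is absolutely continuous,
$\Omega\in\calC^\beta$, and $\Theta\in\calC^\gamma$, where
\begin{equation}\label{eq:exponents}
\beta=\frac{1-\nu}{2\nu-1}>0,\qquad \gamma=\frac{4\nu/a-2}{2\nu-1}>\beta+1.
\end{equation}
\end{proposition}

\begin{proof}
The inequality $\gamma>\beta+1$ restates \eqref{eq:admissible}. By symmetry, it
is enough to work near $X=L$. Put $d=L-X$ and $\zeta=Z-\nu$. Since
$d=\int_r^\infty y^{-2}\dd s\asymp r^{1-2\nu}$, the bounds
\eqref{eq:asymptotics} read
\[
W\asymp d,\qquad |\zeta|+\Theta\lesssim d^{\beta+1},\qquad \Theta\asymp d^\gamma .
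\]
By \eqref{eq:reduced}, each of $W'$, $W\zeta'$, and $W\Theta'$ is a polynomial
in $(\zeta,\Theta)$. The second has no constant term, and the third is divisible
by $\Theta$. Induction with the identity
\[
W^{k+1}f^{(k+1)}=W\bigl(W^kf^{(k)}\bigr)'-kW'\,W^kf^{(k)}
\]
shows that $W^k\zeta^{(k)}$ is a polynomial in $(\zeta,\Theta)$ with no constant
term, and that $W^k\Theta^{(k)}$ is a polynomial divisible by $\Theta$. As
$\Omega=\zeta'/a$, we conclude that
\[
|\Omega^{(k)}|\lesssim d^{\beta-k},\qquad |\Theta^{(k)}|\lesssim d^{\gamma-k}
\qquad(k\geq0).
\]
In particular $\Omega\to0$ and $\Omega'$ is integrable, so the extension of
$\Omega$ is absolutely continuous.

Let $(f,\alpha)$ be $(\Omega,\beta)$ or $(\Theta,\gamma)$, and put
$n=\lceil\alpha\rceil$ and $\delta=\alpha-n+1\in(0,1]$. The derivatives of $f$
of order less than $n$ tend to zero at $L$, so the extension is $C^{n-1}$.
Integrating $|f^{(n)}|\lesssim d^{\delta-1}$ gives, for $X_1,X_2\leq L$ near $L$,
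\[
|f^{(n-1)}(X_1)-f^{(n-1)}(X_2)|
\lesssim\bigl|(L-X_1)^\delta-(L-X_2)^\delta\bigr|\leq|X_1-X_2|^\delta .
\]
Hence $f\in C^{n-1,\delta}(\R)=\calC^\alpha$.
\end{proof}

\subsection{Uniqueness of the basic solution}
To prove uniqueness on $(-L,L)$, we run the change of variable backward.

\begin{proposition}\label{prop:unique}
Every normalized profile with $U'(0)=\sigma$ agrees on $(-L,L)$ with the basic
solution with slope $\sigma$.
\end{proposition}

\begin{proof}
Let $(0,\ell)$ be the largest interval of this form on which the given profile
has $W>0$. Near the origin $W$ is smooth and odd with $W'(0)=1$, so $1/W-1/X$
is smooth and odd there. Define
\[
r(X)=X\exp\int_0^X\Bigl(\frac1{W(s)}-\frac1s\Bigr)\dd s,\qquad |X|<\ell.
\]
This function is odd and $C^3$, with $r'(0)=1$ and $Wr'=r$. In particular
$r'>0$, and $\hat y(r(X)):=\sqrt{r'(X)}$ defines a positive even $C^2$ function
$\hat y$ with $\hat y(0)=1$. By construction,
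$X=\int_0^r\hat y^{-2}\dd s$ and $W=r\hat y^{-2}$.

The first equation of \eqref{eq:reduced} now gives $Z=r\hat y_r/\hat y$. The
second says that $\Theta\,r^{-2}\hat y^{4/a}$ is constant for $r>0$, and the
constant is $\Theta''(0)/2=1/a$. By \eqref{eq:key}, the third says that $\hat y$
solves \eqref{eq:LE}. Thus $\hat y=y$ on its domain by Lemma~\ref{lem:LE}. It
follows that $\ell\leq L$ and that the two solutions agree on $(-\ell,\ell)$.
If $\ell<L$, then $W(\ell)>0$ by continuity, contrary to the choice of $\ell$.
\end{proof}

\section{Periodic Profiles with \texorpdfstring{$c_l=0$}{c\_l=0}}\label{sec:periodic}

We prove parts (1)--(3) of Theorem~\ref{thm:periodic}. Let $2/3<a<1$ and choose
$\sigma=1/a$. Then
\[
\nu=2-\frac1a\in\Bigl(\frac12,1\Bigr),\qquad
(c_l,c_\omega,c_\theta)=\frac{1-a}{a}\,(0,-1,-2).
\]
Condition \eqref{eq:admissible} holds, since $q\nu=(7-4\nu)\nu$ is concave in
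$\nu$ and takes the values $5/2$ and $3$ at $\nu=1/2$ and $\nu=1$. The exponents
\eqref{eq:exponents} reduce to \eqref{eq:exp-per}.

\subsection{Existence and regularity}
By Proposition~\ref{prop:basic}, the length $L$ is finite. At both ends of
$(-L,L)$, the function $U=W/a$ tends to $0$ and $U'$ tends to $(1-2\nu)/a$.
Hence the $2L$-periodic extension of $U$ is $C^1$. The periodic extensions of
$\Omega$ and $\Theta$ are locally finite sums of translates of their extensions
by zero. By Proposition~\ref{prop:regularity}, they lie in $\calC^\beta$ and
$\calC^\gamma$. Then $U''=-2\Omega$ gives $U\in\calC^{\beta+2}$, and we have a
periodic profile. Positivity and monotonicity on $(0,L)$ are parts (2) and (3)
of Proposition~\ref{prop:basic}. The scaling \eqref{eq:scaling} with
$\lambda=a/(1-a)$ and $\mu=L/\pi$ produces the required period and constants.

\subsection{Uniqueness}
Consider a profile of period $2P$ with $U\geq0$ on $[0,P]$. Subtracting the
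first equation of \eqref{eq:profile} at $X$ from the same equation at $X+2P$
gives $c_l\Theta'\equiv0$. Hence $c_l=0$ and $W'(0)=aU'(0)>0$. After
normalization $U'(0)=1/a$, so by Proposition~\ref{prop:unique} the profile is
the basic solution on $(-L,L)$.

It remains to identify the half-period $P$ of the normalized profile. Oddness
and periodicity give $U(P)=0$, while $U>0$ on $(0,L)$; thus $P\geq L$. On the
other hand $U(L)=0$ and $U'(L)<0$, so $U$ is negative just to the right of $L$;
thus $P\leq L$. The profile is therefore the periodic extension constructed
above. \qed

\section{Whole-Space Profiles with \texorpdfstring{$U'(\infty)=0$}{U'(infinity)=0}}\label{sec:line}

We prove parts (1)--(3) of Theorem~\ref{thm:line}. Let $0<a\leq1$ and choose
$\sigma=2/(2-a)$. Then
\[
\nu=\frac{a}{2-a},\qquad q\nu=\frac{4-a}{2-a}>2,\qquad
(c_l,c_\omega,c_\theta)=\nu\Bigl(\frac2a-3,\ 2-\frac2a,\ -2\Bigr).
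\]
The scaling with $\lambda=1/\nu$ and $\mu=1$ gives the constants in the theorem,
so we may work with normalized profiles. Note that $\nu>1/2$ if and only if
$a>2/3$. Since $a\sigma/2=\nu$, the basic solution satisfies
\begin{equation}\label{eq:neumann}
U'=\frac2a(\nu-Z)\longrightarrow0\qquad\text{as }X\to\pm L.
\end{equation}

\subsection{Existence and regularity}\mbox{}

\smallskip\noindent\textit{Case 1: $0<a\leq2/3$.}
Here $L=\infty$, so the basic solution is a smooth profile on $\R$, and
\eqref{eq:neumann} is the Neumann condition. We have $\Theta>0$ for $X\neq0$.
Suppose that $\Omega$ vanishes on an open interval in $(0,\infty)$. Then
$\Theta'=0$ there by \eqref{eq:profile}, so $Z=a/2<\nu$ by \eqref{eq:reduced}.
This contradicts Proposition~\ref{prop:basic}(2). Hence
$\supp\Omega=\supp\Theta=\R$.

\smallskip\noindent\textit{Case 2: $2/3<a\leq1$.}
Here $L<\infty$. Extend $\Omega$ and $\Theta$ by zero, and extend $U$ by its
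endpoint values $U(\pm L)=\mp c_lL/a$. These extensions solve
\eqref{eq:profile} for $|X|>L$, and $U$ is $C^1$ by \eqref{eq:neumann}. Since
$c_l<0$, we have $U(L)>0$. Together with Proposition~\ref{prop:basic}(3), this
shows that $U/X$ and $\Theta/X^2$ are nonincreasing on $(0,\infty)$.

If $a<1$, the stated regularity follows from Proposition~\ref{prop:regularity}
and $U''=-2\Omega$, as \eqref{eq:exponents} reduces to \eqref{eq:exp-line}. If
$a=1$, then \eqref{eq:LE} reads $y_{rr}=y^{-3}$. Thus $y=\sqrt{1+r^2}$,
$X=\arctan r$, $L=\pi/2$, and
\[
U=X+\tfrac12\sin2X,\qquad\Omega=\sin2X,\qquad\Theta=\tfrac14\sin^22X
\qquad(|X|\leq\pi/2).
\]
The extensions belong to $C^{2,1}$, $C^{0,1}$, and $C^{1,1}$ respectively.

\begin{remark}
For $a=2/3$ we have $\nu=1/2$ and $U=\frac32ry^{-2}$. By Lemma~\ref{lem:LE}, $U$
has a finite positive limit at $+\infty$. This was observed numerically in
\cite[Section 5.3]{HQW}.
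\end{remark}

\subsection{Uniqueness}
Consider a profile as in Theorem~\ref{thm:line}(3), with $\sigma=U'(0)$ and the
constants not yet known.

\smallskip\noindent\textit{Step 1: the Neumann condition determines the constants.}
By \eqref{eq:integral},
\[
\Theta-W\Omega\longrightarrow m:=-\tfrac14\sigma(a\sigma+c_\theta)
\qquad\text{as }X\to\infty .
\]
We claim that $m=0$. For large $X$, the coefficient in
$W\Theta'=(c_\theta+2U')\Theta$ is negative. If $W$ has arbitrarily large zeros,
then $\Theta$ vanishes at all the large ones, and the claim follows. Otherwise
$\Theta\geq0$ is eventually monotone, with a limit $m_1\in[0,\infty]$. Observe
that if $f\in C^1$ has a finite limit at infinity and $Wf'$ has a limit in
$[-\infty,\infty]$, then the latter is zero. Indeed, $W=O(X)$, so a nonzero
limit would force $|f'|\gtrsim1/X$. Taking $f=U'$ gives $m_1=m$. Taking
$f=\Theta$ then gives $c_\theta m=0$, which proves the claim.

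Thus $c_\theta=-a\sigma$, and $W'(0)=(1-a/2)\sigma>0$ by \eqref{eq:origin}.
After normalization, $\sigma=2/(2-a)$. By Proposition~\ref{prop:unique}, the
profile is the basic solution on $(-L,L)$. This settles the case $a\leq2/3$.

\smallskip\noindent\textit{Step 2: the region $X>L$ when $a>2/3$.}
We have $\Theta(L)=W(L)=0$ and $W'(L)=1-2\nu<0$. Since $\Theta/X^2\geq0$ and
$W/X=c_l+aU/X$ are nonincreasing, it follows that $\Theta=0$ and $W<0$ on
$(L,\infty)$. By \eqref{eq:reduced}, the function $\zeta=Z-\nu=-aU'/2$ solves the
regular equation
\[
\zeta'=\frac{\zeta(\nu+\zeta)}{|W|}\qquad\text{on }(L,\infty).
\]
As $\zeta\to0$ at infinity, $\zeta^2$ is eventually nondecreasing, and hence
eventually zero. By ODE uniqueness, $\zeta\equiv0$ on $(L,\infty)$. So $U$ is
constant there, and the profile is the one constructed above. \qed

\section{Finite-Time Blowup}\label{sec:blowup}

It remains to prove part (4) of both theorems. Take one of the profiles
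constructed above, scaled as in the theorems, so that $c_\theta=-2$ and
$c_\omega=-1-c_l$. Define $(\omega,u,\theta)$ by \eqref{eq:ansatz}, and write
$\tau=T-t$. For any constant $c$ and any function $F$, the chain rule gives
\[
(\partial_t+au\partial_x)\bigl[\tau^cF(X)\bigr]=\tau^{c-1}(WF'-cF)
\]
wherever $F$ is differentiable. Moreover,
\[
u_x=\tau^{-1}U',\qquad u_{xx}=\tau^{c_\omega}U'',\qquad
\theta_x=\tau^{c_\omega-1}\Theta'.
\]
Hence \eqref{eq:profile} implies \eqref{eq:model}. The first and third equations
hold classically everywhere. The second holds classically wherever $\Omega$ is
differentiable, which excludes at most the characteristic curves through the
endpoints of the period or of the support. It also holds across these curves in
the sense of distributions, because $\Omega$ is locally absolutely continuous.

The solution inherits periodicity or the Neumann condition from the profile. It
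blows up at time $T$, since
\[
u_x(0,t)=\frac{U'(0)}{T-t},\qquad
\|\theta(\cdot,t)\|_{L^\infty}=\frac{\|\Theta\|_{L^\infty}}{(T-t)^2}.
\]
Its length scale is $(T-t)^{c_l}$. On the circle $c_l=0$, so the scale is fixed.
On the line $c_l=2/a-3$, so the scale shrinks to zero for $a<2/3$, is fixed for
$a=2/3$, and grows without bound for $a>2/3$. Theorems~\ref{thm:periodic}
and~\ref{thm:line} are proved. \qed

\begin{thebibliography}{HQWW24}

\bibitem[Cha39]{Cha}
S.~Chandrasekhar, \emph{An Introduction to the Study of Stellar Structure},
University of Chicago Press, 1939.

\bibitem[CH22]{CH}
J.~Chen and T.~Y. Hou, \emph{Stable nearly self-similar blowup of the 2D
Boussinesq and 3D Euler equations with smooth data I: Analysis},
arXiv:2210.07191 (2022).

\bibitem[CLM85]{CLM}
P.~Constantin, P.~D. Lax, and A.~Majda, \emph{A simple one-dimensional model for
the three-dimensional vorticity equation}, Comm. Pure Appl. Math. \textbf{38}
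(1985), 715--724.

\bibitem[Elg21]{Elg}
T.~M. Elgindi, \emph{Finite-time singularity formation for $C^{1,\alpha}$
solutions to the incompressible Euler equations on $\R^3$}, Ann. of Math.
\textbf{194} (2021), 647--727.

\bibitem[HL08]{HL}
T.~Y. Hou and C.~Li, \emph{Dynamic stability of the three-dimensional
axisymmetric Navier--Stokes equations with swirl}, Comm. Pure Appl. Math.
\textbf{61} (2008), 661--697.

\bibitem[HQW26]{HQW}
T.~Y. Hou, X.~Qin, and X.~Wang, \emph{Exact blowup analysis for the
weak-advection Hou--Li model}, arXiv:2606.26658 (2026).

\bibitem[HW24]{HW}
T.~Y. Hou and Y.~Wang, \emph{Blowup analysis for a quasi-exact 1D model of 3D
Euler and Navier--Stokes}, Nonlinearity \textbf{37} (2024), 035001.

\bibitem[HQWW24]{HQWW}
D.~Huang, X.~Qin, X.~Wang, and D.~Wei, \emph{Self-similar finite-time blowups
with smooth profiles of the generalized Constantin--Lax--Majda model}, Arch.
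Ration. Mech. Anal. \textbf{248} (2024), Paper No.~22.

\bibitem[OSW08]{OSW}
H.~Okamoto, T.~Sakajo, and M.~Wunsch, \emph{On a generalization of the
Constantin--Lax--Majda equation}, Nonlinearity \textbf{21} (2008), 2447--2461.

\bibitem[Sar13]{Sar}
A.~Sarria, \emph{Global estimates and blow-up criteria for the generalized
Hunter--Saxton system}, arXiv:1307.4504 (2013).

\bibitem[SS13]{SS}
A.~Sarria and R.~Saxton, \emph{Blow-up of solutions to the generalized inviscid
Proudman--Johnson equation}, J. Math. Fluid Mech. \textbf{15} (2013), 493--523;
arXiv:1306.4437.

\end{thebibliography}

\end{document}
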